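# A short proof of the factorization theorem for lozenge tilings of a hexagon with triangular holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler proved that, for a hexagon with symmetrically placed triangular holes along its horizontal axis, the number of lozenge tilings is the product of the numbers of horizontally symmetric and of vertically symmetric tilings. We give a short proof in which the two factors are the Gram determinants of an odd and an even family of functions. Apart from standard facts about lattice paths and determinants, it needs only one telescoping sum. The same argument covers an additional central rhombic hole of any size.

## 1. Introduction

The product formulas for the symmetry classes of boxed plane partitions (see [12]) imply several simple relations between these classes. In terms of lozenge tilings, one of them reads

$$
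\mathrm M(H)=\mathrm M_-(H)\,\mathrm M_|(H).\tag{1.1}
$$

Here $H$ is a hexagon with two vertical sides of length $2m$ and four sides of length $n$, and $\mathrm M(H)$ is the number of its lozenge tilings. The factors $\mathrm M_-(H)$ and $\mathrm M_|(H)$ count the tilings invariant under reflection in the horizontal and in the vertical axis, respectively.

Ciucu and Krattenthaler [5] discovered that (1.1) survives the removal of certain triangles along the horizontal axis. Their proof first applies Ciucu's matchings factorization theorem [4]. It then expresses one of the remaining quantities as an Okada–Stembridge Pfaffian [11, 13] and the other as a determinant, computes the entries of both, and matches them by an extension of a lemma of Gordon [8] and further row and column operations. A central hole of odd side length is handled by a separate polynomiality argument.

A simpler proof was found by Byun [3, Theorem 4.2], as an application of his reflection principle for free boundaries. That principle starts from Okada's Pfaffian, turns its square into a determinant by a rank one perturbation, and interprets this determinant as a weighted count of the tilings of a second region.

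The proof given here works directly with the three numbers in (1.1). It uses no Pfaffian, no matchings factorization theorem and no auxiliary weighted region, and no matrix entry has to be evaluated. We take for granted only the encoding of tilings by paths, the Lindström–Gessel–Viennot theorem, André's reflection principle for a single path, and the Cauchy–Binet formula. The theorem is stated in the next section.

## 2. The factorization theorem

Draw the triangular lattice with one family of lattice lines vertical. Let $n,m\ge1$ and $l\ge0$ be integers, and let $k_1,\dots,k_l$ be integers with $0<k_1<\dots<k_l\le n/2$. Take the hexagon described above, and number the vertical lattice lines that meet it $0,1,\dots,2n$ from left to right. For each $i$, remove the left-pointing triangle of side two that is symmetric about the horizontal axis and has its vertical side on line $2k_i$. Remove also its mirror image in line $n$. The resulting region is $H_{n,2m}(k_1,\dots,k_l)$.

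**Theorem 2.1** (Ciucu and Krattenthaler [5, Theorem 2.1])**.** *The region $H=H_{n,2m}(k_1,\dots,k_l)$ satisfies*

$$
\mathrm M(H)=\mathrm M_-(H)\,\mathrm M_|(H).
$$

We shall exhibit two matrices $P$ and $Q$ of order $m+l$ such that

$$
\mathrm M(H)=\det P\,\det Q,\qquad \mathrm M_-(H)=\det Q,\qquad \mathrm M_|(H)=\det P.\tag{2.1}
$$

Section 3 writes the three tiling numbers in terms of minors, and Section 4 carries out the summations.

## 3. Non-intersecting lattice paths and minors

We use coordinates $(t,y)$, where $t$ is the number of the vertical line and $y$ is the height above the horizontal axis, measured in half edge lengths. The midpoints of the vertical unit edges are then the integer points with $t+y$ odd. A *path* has steps $(1,1)$ and $(1,-1)$, and may have length zero. Paths are *non-intersecting* if no two of them share a vertex.

In every lozenge that has vertical sides, join the midpoints of these sides. This standard construction (see [5, Section 3]) identifies the tilings of $H$ with the families of non-intersecting paths that start at

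$$
(0,\pm1),\ (0,\pm3),\ \dots,\ (0,\pm(2m-1)),\qquad (2k_1,\pm1),\ \dots,\ (2k_l,\pm1)
$$

and end at the mirror images of these points in the line $t=n$. Such paths stay inside $H$ automatically. They cannot cross the slanted sides, and a path entering a left hole would arrive at one of the points $(2k_i,\pm1)$, where another path starts. The right holes are avoided by symmetry.

It is convenient to make all starting points look alike. Put $r=m+l$, and let $a_1<\dots<a_r$ be the numbers

$$
2-2m,\ 4-2m,\ \dots,\ 0,\ 2k_1,\ \dots,\ 2k_l.
$$

A *half family* is a family of $2r$ non-intersecting paths that start at the points $(a_i,\pm1)$ and end on the line $t=n$.

The part of a half family to the left of $t=0$ is forced. Indeed, a path from $(a,\pm1)$ with $a\le0$ meets $t=0$ at an odd height $y$ with $|y|\le1-a$, and equality holds only if it moves straight away from the axis. The pair with $a=0$ occupies the heights $\pm1$, so the pair with $a=-2$ must go straight to $\pm3$, the next pair straight to $\pm5$, and so on. These straight segments are disjoint. Half families therefore correspond exactly to the left halves of the families above.

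Let $Y$ be the set of integers $y$ with $n+y$ odd. For a $2r$-element set $S\subset Y$, let $L(S)$ be the number of half families whose set of final heights is $S$. For an $r$-element set $T$ of positive elements of $Y$, let $L^+(T)$ be the number of families of $r$ non-intersecting paths that start at the points $(a_i,1)$, stay in $y>0$, and end on $t=n$ at the heights in $T$.

Cutting along $t=n$ and reflecting the right half turns a tiling into a pair of half families with the same final heights. The tiling is vertically symmetric if and only if the two coincide. It is horizontally symmetric if and only if both are symmetric about $y=0$. In a symmetric half family no path touches $y=0$, since it would meet its mirror image there. Such a family thus amounts to $r$ non-intersecting paths in $y>0$. We conclude that

$$
\mathrm M(H)=\sum_S L(S)^2,\qquad
\mathrm M_-(H)=\sum_T L^+(T)^2,\qquad
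\mathrm M_|(H)=\sum_S L(S).\tag{3.1}
$$

To compute $L$ and $L^+$ we use the following classical result [7, 10].

**Theorem 3.1** (Lindström, Gessel and Viennot)**.** *Let $A_1,\dots,A_s$ and $E_1,\dots,E_s$ be vertices of a finite acyclic directed graph. The determinant whose $(i,j)$-entry is the number of paths from $A_i$ to $E_j$ equals $\sum\operatorname{sgn}\pi$. The sum runs over all permutations $\pi$ and all non-intersecting families of paths joining $A_i$ to $E_{\pi(i)}$, $i=1,\dots,s$.*

Let $f_i(y)$ be the number of paths from $(a_i,0)$ to $(n,y)$. All we need to know about $f_i$ is that it is an even function of finite support. For $y\in Y$, set

$$
p_i(y)=f_i(y-1)+f_i(y+1),\qquad q_i(y)=f_i(y-1)-f_i(y+1).\tag{3.2}
$$

Then $p_i$ is even and $q_i$ is odd. Given functions $v_1,\dots,v_s$ on $Y$ and a subset $S=\{y_1>\dots>y_s\}$ of $Y$, write

$$
[v_1,\dots,v_s]_S=\det\big(v_i(y_j)\big)_{1\le i,j\le s}.
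$$

**Proposition 3.2.** *We have*

$$
L(S)=2^{-r}\,[q_1,p_1,\dots,q_r,p_r]_S\qquad\text{and}\qquad L^+(T)=[q_1,\dots,q_r]_T.
$$

*Proof.* List the starting points as $(a_1,1),(a_1,-1),\dots,(a_r,1),(a_r,-1)$, and the ending points from top to bottom. Non-intersecting paths keep their vertical order, so the two paths of one pair form no inversion. If $i<j$, then at $t=a_j$ a path of the $i$-th pair has an odd height other than $\pm1$. It lies above both paths of the $j$-th pair or below both, and so forms zero or two inversions with them. Hence every permutation that occurs is even.

By Theorem 3.1, $L(S)$ is the minor with columns $y\in S$ and rows $f_i(y-1)$, $f_i(y+1)$, for $i=1,\dots,r$. Replacing each pair of rows by their difference and their sum multiplies the minor by $2^r$. This gives the first formula.

For paths confined to $y>0$, each new path starts below all earlier ones, so only the identity permutation occurs. By André's reflection principle, the number of such paths from $(a_i,1)$ to $(n,y)$ is $f_i(y-1)-f_i(y+1)=q_i(y)$. Theorem 3.1 now gives the second formula. $\square$

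## 4. Equality of a sum of minors and a determinant

For finitely supported functions on $Y$, define

$$
\langle u,v\rangle=\sum_{y\in Y}u(y)v(y),\qquad
\sigma(v_1,\dots,v_s)=\sum_{S\subset Y,\ |S|=s}[v_1,\dots,v_s]_S,
$$

with $\sigma=1$ when $s=0$. The form $\sigma$ is multilinear and alternating. Since $Y$ is symmetric about $0$, even functions are orthogonal to odd ones, and so

$$
\langle p_i,q_j\rangle=0\qquad\text{for all }i,j.\tag{4.1}
$$

In the two lemmas below, the $f_i$ may be any even functions of finite support, with $p_i$ and $q_i$ defined by (3.2). The $v_j$ are arbitrary finitely supported functions on $Y$, and a hat marks an omitted argument.

**Lemma 4.1.** *For every $i$ and every $s\ge1$,*

$$
\sigma(q_i,v_1,\dots,v_s)=\sum_{j=1}^s(-1)^{j-1}\langle p_i,v_j\rangle\,\sigma(v_1,\dots,\widehat{v_j},\dots,v_s).
$$

*Proof.* We drop the index $i$. Both sides are multilinear and alternating in $v_1,\dots,v_s$. (If $v_j=v_{j+1}$, two terms on the right cancel and the others vanish.) We may therefore assume that $v_j$ is the indicator function of a point $y_j$, where $y_1>\dots>y_s$. The right-hand side is then $\sum_j(-1)^{j-1}p(y_j)$.

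The points $y_j$ divide the rest of $Y$ into gaps $G_0,\dots,G_s$, numbered from the top, some of which may be empty. Only the sets $S=\{y,y_1,\dots,y_s\}$ contribute to the left-hand side, and for $y\in G_j$ the contribution is $(-1)^jq(y)$. The sum of $q$ over a gap telescopes:

$$
\sum_{y\in G_j}q(y)=f(y_{j+1}+1)-f(y_j-1),\tag{4.2}
$$

where a term involving $y_0$ or $y_{s+1}$ is read as zero. Multiplying by $(-1)^j$ and summing over $j$, we find that the left-hand side equals

$$
\sum_{j=1}^s(-1)^{j-1}\big(f(y_j+1)+f(y_j-1)\big)=\sum_{j=1}^s(-1)^{j-1}p(y_j).\qquad\square
$$

**Lemma 4.2.** *We have*

$$
\sigma(q_1,v_1,\dots,q_r,v_r)=\det\big(\langle p_i,v_j\rangle\big)_{1\le i,j\le r}.
$$

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Apply Lemma 4.1 to the first argument. By (4.1), only the terms in which some $v_j$ is omitted survive, and they all carry the sign $+$. After omitting $v_j$, interchange the arguments in each of the $j-1$ adjacent pairs $(v_1,q_2),\dots,(v_{j-1},q_j)$. We obtain

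$$
\sum_{j=1}^r(-1)^{j-1}\langle p_1,v_j\rangle\,
\sigma(q_2,v_1,\dots,q_j,v_{j-1},\,q_{j+1},v_{j+1},\dots,q_r,v_r).
$$

By the induction hypothesis, this is the expansion of the determinant along its first row. $\square$

*Remark.* For odd $s$, Lemma 4.1 can also be obtained by expanding Okada's Pfaffian [11, Theorem 3] along a row. Lemma 4.2 takes the place of Gordon's reduction [8, Lemma 1] and of its extension in [5]. Relations of the same kind as Lemma 4.1 occur, in fermionic language, as the reflection relations for free boundary states in [1].

*Proof of Theorem 2.1.* Let

$$
P=\big(\tfrac12\langle p_i,p_j\rangle\big)_{1\le i,j\le r},\qquad
Q=\big(\tfrac12\langle q_i,q_j\rangle\big)_{1\le i,j\le r}.
$$

We insert Proposition 3.2 into the three sums in (3.1).

The Cauchy–Binet formula states that $\sum_S[v_1,\dots,v_s]_S^2=\det(\langle v_i,v_j\rangle)$. By (4.1), the Gram matrix of $q_1,p_1,\dots,q_r,p_r$ is, up to a simultaneous reordering of rows and columns, block diagonal with blocks $2P$ and $2Q$. Thus

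$$
\mathrm M(H)=4^{-r}\det(2P)\det(2Q)=\det P\,\det Q.
$$

Since the $q_i$ are odd, the same formula on the positive part of $Y$ gives

$$
\mathrm M_-(H)=\det\Big(\sum_{y\in Y,\ y>0}q_i(y)q_j(y)\Big)=\det Q.
$$

Finally, Lemma 4.2 with $v_j=p_j$ gives

$$
\mathrm M_|(H)=2^{-r}\sigma(q_1,p_1,\dots,q_r,p_r)=2^{-r}\det(2P)=\det P.
$$

This proves (2.1), and with it the theorem. $\square$

*Remark.* As an illustration, take $H=H_{4,2}(2)$. At the heights $5,3,1$ we have $p_1=(1,5,10)$, $q_1=(1,3,2)$ and $p_2=q_2=(0,0,1)$. Hence

$$
P=\begin{pmatrix}126&10\\10&1\end{pmatrix},\qquad Q=\begin{pmatrix}14&2\\2&1\end{pmatrix},
$$

so that $\mathrm M_|(H)=26$, $\mathrm M_-(H)=10$ and $\mathrm M(H)=260$.

## 5. Odd holes

Let $n$ be even, let $x$ be a positive integer, and keep the assumption $k_l\le n/2$. At the center of $H_{n+x,2m}(k_1,\dots,k_l)$ lies a lattice rhombus, made of two triangles of side $x$ that share their vertical side. Removing it produces the region $H_{n,2m}(k_1,\dots,k_l;x)$. The factorization for this region follows from the same proof, whatever the parity of $x$.

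**Theorem 5.1** (Ciucu and Krattenthaler [5, Theorem 5.1])**.** *The region $H=H_{n,2m}(k_1,\dots,k_l;x)$ satisfies*

$$
\mathrm M(H)=\mathrm M_-(H)\,\mathrm M_|(H).
$$

*Proof.* Apply Section 3 with $n+x$ in place of $n$. The tilings of $H$ correspond to those path families in which no path enters the rhombus. A path that enters its left half has a vertex with $|y|<t-n$. This inequality persists along the path, which therefore meets the line $t=n+x$ at a height $|y|<x$. The same holds for the right half by symmetry. Conversely, every point of that line with $|y|<x$ lies in the rhombus. Hence (3.1) holds with $S$ and $T$ restricted to subsets of

$$
Y_x=\{y\in Y:|y|>x\}.
$$

Now replace $Y$ by $Y_x$ throughout Section 4. Only two properties of $Y$ were used there: its symmetry about $0$, and the evaluation (4.2). The set $Y_x$ is symmetric. For $y_1,\dots,y_s\in Y_x$, the deleted heights all lie in a single gap, and the odd function $q$ sums to zero over them. So (4.2) is unchanged, and (2.1) follows as before. $\square$

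## 6. Concluding remarks

The splitting of $\mathrm M(H)$ into an even and an odd determinant is the familiar linear algebra behind factorizations of symmetric matching problems (cf. [4, 9]). The specific content of Theorem 2.1 is that the even determinant also counts the tilings with a free boundary. The reason is that the starting points come in adjacent pairs. The odd combination $q_i$ of a pair is then a difference, and summing it over the gaps between the other endpoints produces the even combination $p_i$.

There is a continuous precedent in random matrix theory. Bornemann and Forrester [2] show that, for suitable even weights, every second singular value of an orthogonal ensemble follows a chiral unitary ensemble. The equality $\mathrm M_|(H)=\det P$ is similar in spirit, since it too turns a sum of minors into a Gram determinant of half the order.

Our argument is not bijective, as the minors involve signs. It would be interesting to know whether the cancellation in Lemma 4.1 can be turned into a simple correspondence between the tilings of $H$ and pairs of symmetric tilings.
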